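\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz,hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}

\DeclareMathOperator{\spl}{sp}
\DeclareMathOperator{\csp}{csp}
\DeclareMathOperator{\lk}{lk}
\newcommand{\cs}{\mathbin{\#}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Splitting numbers, meridians, and the four-genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livingston bounded the splitting number of a link from below using the
four-genus of a knot built from any band sum of its components. We give a
simpler proof, in which each crossing change is traded for a meridian and the
bands are never moved. The argument also yields the concordance version of the
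bound, without Morse theory.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{splitting number} $\spl(L)$ of a link $L\subset S^3$ counts the
fewest crossing changes, each involving two different components, after which
the components lie in disjoint balls. Lower bounds for it have come from
Khovanov homology~\cite{bs}, covering links and Alexander
invariants~\cite{cfp}, signatures~\cite{ccz}, Heegaard Floer
homology~\cite{bg}, and slice-torus invariants~\cite{cc}. This note concerns
Livingston's bound~\cite{liv} in terms of the four-genus $g_4$. All links and
surfaces are smooth and oriented.

A \emph{band} is an embedded rectangle that meets a link exactly in two
opposite sides, compatibly with the orientations. The corresponding \emph{band
move} replaces these sides with the other two. If $L$ has $k$ components, a
\emph{minimal connecting set of bands} is a set $\beta$ of $k-1$ disjoint bands
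whose band moves turn $L$ into a knot, denoted $L_\beta$. We write
$\overline J$ for the reversed mirror image of a knot $J$, so that
$J\cs\overline J$ is slice.

\begin{theorem}[Livingston]\label{thm:main}
Let $\beta$ be a minimal connecting set of bands for a link $L$ with components
$L_1,\dots,L_k$, and set $N=\bigl|\sum_{i<j}\lk(L_i,L_j)\bigr|$. Then
\[
\spl(L)\ \ge\ 2g_4\bigl(L_\beta\cs\overline L_1\cs\cdots\cs\overline L_k\bigr)-N.
\]
\end{theorem}

\begin{corollary}[Livingston]
If every $L_i$ is unknotted and $N=0$, then $\spl(L)\ge 2g_4(L_\beta)$.
\end{corollary}

The proof in~\cite{liv} carries the bands along as $L$ is split, and shows by
means of dual bands that the knot at the far end is slice. This gives an
immersed disk, whose double points are counted for each pair of components and
then tubed or resolved. The last step is the bound on $g_4$ by signed crossing
changes found in~\cite[Section~5]{slicing}; see also~\cite{owens}. Carrying the
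bands becomes a real obstacle in the concordance version of the theorem, since
they need not pass a local maximum. In~\cite{liv} this is overcome by
rearranging critical points.

Here the bands stay where they are. We travel from the split link back to $L$,
leaving a small meridian behind at each crossing change. Only then do we attach
the bands, which places all the meridians on one knot, where all but $N$ of
them cancel. Thus there is no second band sum to construct and slice, and every
surface in the proof of Theorem~\ref{thm:main} is embedded.
Section~\ref{sec:csp} shows that the obstacle in the concordance version
disappears as well.

The local ingredients are known. Tying $\overline L_i$ into $L_i$ is
Livingston's device, and our cancellation of meridians is the counterpart in
$S^3$ of his tubing. The band move that changes a crossing at the cost of a
meridian appears in work of Abe and Kanenobu~\cite[Section~6]{ak}. Karageorghis
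and Swenton~\cite[Section~3.2]{ks} give its oriented form, and either absorb
the meridian into the knot or slide it to a crossing of the opposite sign.
Their argument could replace the last step of~\cite{liv}, but it applies to
crossing changes of knots, so the bands would still have to be carried along.
What we add is to make the move on the link and keep the meridians until the
bands have been attached. No result of these papers is assumed below.

\begin{example}
For the Hopf link the construction produces one meridian, and for the Whitehead
link it produces two that cancel. In both cases every $L_\beta$ bounds a
surface of genus one. This is best possible, since each link has a trefoil
among its band sums~\cite{liv}.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}

Set $s=\spl(L)$ and $K=L_\beta\cs\overline L_1\cs\cdots\cs\overline L_k$. We
build a surface in $B^4$ of genus $(s+N)/2$ with boundary $K$. Each change to
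the boundary of the surface takes place in a new collar added to $B^4$, so the
surface stays embedded. A band move lowers its Euler characteristic $\chi$ by
one.

A \emph{meridian} is a small circle around one strand of a link, with either
orientation. Its \emph{sign} is its linking number with the component it
encircles. Meridians and local knots can be shrunk and slid along their
components, so they never obstruct an isotopy, a crossing change, or a band.

\subsection{Tying in the $\overline L_i$}\label{sec:tie}
Form a link $L^*$ by tying $\overline L_i$ into $L_i$ as a local knot, away
from the bands, for each $i$. Then $L^*_\beta=K$, and $L^*$ has the same
linking numbers as $L$. The $s$ crossing changes that split $L$ preserve the
knot type of each component, so they turn $L^*$ into the split union $S$ of the
slice knots $L_i\cs\overline L_i$. The link $S$ bounds $k$ disjoint disks in
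$B^4$.

\subsection{Trading crossing changes for meridians}

\begin{lemma}\label{lem:holes}
The link $L^*$, together with $s$ meridians whose signs sum to $\pm N$, bounds
a surface in $B^4$ with $\chi=k-s$ that has $k$ components, one containing each
component of $L^*$.
\end{lemma}

\begin{proof}
Start with the disks bounded by $S$ and run the crossing changes backward. Each
of them retracts a finger of one strand $u$ through another strand $v$. In
place of the crossing change, make the band move across the base of the finger,
as in Figure~\ref{fig:move}. This also retracts $u$, and it leaves the tip of
the finger behind as a meridian $\mu$ of $v$. The band has both ends on one
boundary circle, so it does not join different components of the surface. After
$s$ such moves we have $\chi=k-s$, and the boundary is $L^*$ with $s$
meridians.

In the complement of the component containing $v$, the old component containing
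$u$ is homologous to the new one plus $\mu$. Hence the sum of the pairwise
linking numbers of the $k$ main components, plus the sum of the signs of the
meridians, is unchanged by each move. It is zero for $S$, so at the end the
signs sum to $-\sum_{i<j}\lk(L_i,L_j)$.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.55,thick]
\fill[gray!35] (-1,-2) rectangle (1,-1);
\draw[->] (-3,-2)--(-1,-2)--(-1,1)--(1,1)--(1,-2)--(3,-2) node[right]{$u$};
\fill (0,0) circle (.12);
\node at (.45,0) {$v$};
\node at (5.3,-.5) {$\longrightarrow$};
\begin{scope}[xshift=10cm]
\draw[->] (-3,-2)--(3,-2) node[right]{$u$};
\draw (-1,-1) rectangle (1,1);
\draw[->] (-1,1)--(.15,1);
\fill (0,0) circle (.12);
\node at (.45,0) {$v$};
\node at (1.55,.7) {$\mu$};
\end{scope}
\end{tikzpicture}
\caption{The strand $u$ and the shaded band lie in the page, and $v$ is
perpendicular to it. Seen from the top of the page, $u$ passes over $v$ before
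the move and under $v$ after it.}\label{fig:move}
\end{figure}

\subsection{Attaching the bands}\label{sec:bands}
Make the $k-1$ band moves of $\beta$. They turn $L^*$ into $K$, and so they
join the $k$ components of the surface. We now have a connected surface with
$\chi=1-s$. Its boundary consists of $K$ and $s$ meridians of $K$, with the
same signs as before.

\subsection{Removing the meridians}\label{sec:remove}
If both signs occur, then two meridians of opposite sign are neighbors along
$K$. They form the oriented boundary of an annulus surrounding the arc of $K$
between them. Cap them off with this annulus, which does not change $\chi$.
Repeating this as long as possible leaves exactly $N$ meridians.

Draw each remaining meridian so that it crosses $K$ twice. The oriented
smoothing of one of these two crossings is a band move, and it turns the
meridian into a kink in $K$. After these $N$ moves, $K$ alone bounds a
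connected surface with $\chi=1-s-N$. Its genus is $(s+N)/2$, so
$2g_4(K)\le s+N$. \qed

\section{The concordance splitting number}\label{sec:csp}

Livingston also proves his inequality for the following invariant, which he
notes is implicit in~\cite{bg}.

\begin{definition}
Consider collections of $k$ annuli in $S^3\times[0,1]$ that run from $L$ to a
totally split link, are individually embedded, and meet one another only in
transverse double points. The \emph{concordance splitting number} $\csp(L)$ is
the smallest number of double points in such a collection.
\end{definition}

\begin{theorem}[Livingston]
With $L$, $\beta$ and $N$ as in Theorem~\ref{thm:main},
\[
\csp(L)\ \ge\ 2g_4\bigl(L_\beta\cs\overline L_1\cs\cdots\cs\overline L_k\bigr)-N.
\]
\end{theorem}

\begin{proof}
Sections~\ref{sec:bands} and~\ref{sec:remove} use only the statement of
Lemma~\ref{lem:holes}, which does not involve the bands. It therefore suffices
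to prove that statement with $s=\csp(L)$.

Let $C_1,\dots,C_k$ be annuli realizing $\csp(L)$, with $C_i$ running from
$L_i$ to $L_i'$. Tie $\overline L_i$ into $C_i$ along an arc that joins its two
ends and misses the double points. The annuli now run from $L^*$ to the split
union of the knots $L_i'\cs\overline L_i$, which are slice because $L_i'$ is
concordant to $L_i$. Capping off gives embedded disks
$D_1,\dots,D_k\subset B^4$, bounded by the components $L_i^*$ of $L^*$, that
meet in $s$ transverse double points.

For each $x\in D_i\cap D_j$ with $i<j$, choose an arc in $D_j$ from $x$ to
$\partial D_j$. Take these arcs to be disjoint, each containing only one double
point. Delete from $D_i$ a small disk about $x$, and attach to the new boundary
the normal circle bundle of $D_j$ over the arc. This is an annulus that ends in
$S^3$ on a meridian of $L_j^*$. The disks $D_i$ thereby become disjoint
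connected surfaces $F_i$ with total Euler characteristic $k-s$, bounded by
$L^*$ and $s$ meridians.

Since $F_i$ and $F_j$ are disjoint, $\lk(\partial F_i,\partial F_j)=0$. For
$i<j$, this says that the meridians of $L_j^*$ in $\partial F_i$ have signs
summing to $-\lk(L_i,L_j)$. The sum of all the signs is thus $\pm N$, as
required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ak} T.~Abe and T.~Kanenobu, \emph{Unoriented band surgery on knots and
links}, arXiv:1112.2449.

\bibitem{bs} J.~Batson and C.~Seed, \emph{A link-splitting spectral sequence in
Khovanov homology}, Duke Math. J. \textbf{164} (2015), 801--841.

\bibitem{bg} M.~Borodzik and E.~Gorsky, \emph{Immersed concordances of links
and Heegaard Floer homology}, arXiv:1601.07507.

\bibitem{cc} A.~Cavallo and C.~Collari, \emph{Slice-torus concordance
invariants and Whitehead doubles of links}, arXiv:1806.10358.

\bibitem{cfp} J.~C.~Cha, S.~Friedl, and M.~Powell, \emph{Splitting numbers of
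links}, Proc. Edinb. Math. Soc. \textbf{60} (2017), 587--614.

\bibitem{ccz} D.~Cimasoni, A.~Conway, and K.~Zacharova, \emph{Splitting numbers
and signatures}, Proc. Amer. Math. Soc. \textbf{144} (2016), 5443--5455.

\bibitem{ks} L.~P.~Karageorghis and F.~Swenton, \emph{Determining the doubly
slice genera of prime knots with up to 12 crossings}, J.~Knot Theory
Ramifications \textbf{30} (2021), 2150057; arXiv:2104.10756.

\bibitem{slicing} C.~Livingston, \emph{The slicing number of a knot}, Algebr.
Geom. Topol. \textbf{2} (2002), 1051--1060.

\bibitem{liv} C.~Livingston, \emph{Splitting numbers of links and the
four-genus}, Proc. Amer. Math. Soc. \textbf{146} (2018), 421--427;
arXiv:1609.04353.

\bibitem{owens} B.~Owens, \emph{On slicing invariants of knots},
arXiv:0802.2109.

\end{thebibliography}

\end{document}
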